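\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bX}{\mathbf X}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title[Furstenberg systems via asymptotic orbits]{Furstenberg systems of Hardy field sequences via asymptotic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frantzikinakis proved that the Furstenberg systems of Hardy field sequences of polynomial growth, taken mod $1$, are described by unipotent maps of tori. We give a short self-contained proof. The finite differences of the sequence form an asymptotic orbit of the unipotent map. This gives the isomorphism directly, and the invariant measure is then found using Bessel's inequality and summation by parts. We combine the same asymptotic orbit with Mautner's phenomenon to reprove his second theorem, on sequences $(g(S^{[a(n)]}y))$. Here strong stationarity is obtained without characteristic factors or equidistribution on nilmanifolds.
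\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Furstenberg's proof of Weyl's theorem \cite{Fu61} starts from the fact that the finite differences of a polynomial form an orbit of a unipotent map. For $a(n)=n^{3/2}$ this is almost true. The points
$$
x(n):=(a(n+1)-a(n),\,a(n))
$$
follow the map $(y_0,y_1)\mapsto(y_0,y_1+y_0)$ with an error $O(n^{-1/2})$ at the $n$-th step. Errors that tend to zero do not affect limit distributions. So every limit distribution of $x(n)$ on $\T^2$ is invariant under this map, and the resulting system models the sequence $(a(n))$. It only remains to find the measure.

We use this observation to simplify the proofs of the two structure theorems of Frantzikinakis \cite{F}. The main one, Theorem~\ref{T:seq} below, classifies the Furstenberg systems of $(a(n))$ mod $1$ for Hardy field functions of polynomial growth. Its proof occupies Sections~\ref{S:Hardy} and~\ref{S:seq} and quotes nothing beyond the basic properties of Hardy fields. The second one, Theorem~\ref{T:it}, concerns sequences $(g(S^{[a(n)]}y))$ and is proved in Section~\ref{S:it}. No lemma of \cite{F} is used.

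\subsection{Definitions and notation}
We keep the notation of \cite{F}. Thus $[N]=\{1,\dots,N\}$, $\E$ denotes an average, $e(t)=e^{2\pi it}$, $\T=\R/\Z$, and $m_{\T^d}$ is Haar measure. For real $t$, the integer and fractional parts are $[t]$ and $\{t\}$. We write $a\prec b$ if $a(t)/b(t)\to0$, and $a\sim b$ if this ratio has a finite non-zero limit. We put $\Delta a(t):=a(t+1)-a(t)$.

For $d\in\Z_+$ let $A$ be the linear map of $\R^{d+1}$ given by
$$
A(v_0,\dots,v_d):=(v_0,\,v_1+v_0,\,\dots,\,v_d+v_{d-1}),
$$
and let $S_d$ be the induced map of $\T^{d+1}$. For a probability measure $\lambda$ on $\T$ let
$$
\bX_d(\lambda):=(\T^{d+1},\lambda\times m_{\T^d},S_d).
$$

\subsection{The result about Hardy field sequences}

\begin{theorem}[{\cite[Theorem 1.1]{F}}]\label{T:seq}
Let $a$ be a Hardy field function with at most polynomial growth, and let $b(n):=a(n)\bmod 1$ or $b(n):=e(a(n))$. In (i)--(iv), $d\in\Z_+$.
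\begin{enumerate}[(i)]
\item If $t^d\log t\prec a(t)\prec t^{d+1}$, then $b$ has a unique Furstenberg system, isomorphic to $\bX_d(m_\T)$.
\item If $a(t)\sim t^d\log t$, then the Furstenberg system of $b$ is not unique, and each one is isomorphic to $\bX_d(\lambda)$ for some $\lambda\ll m_\T$.
\item If $t^d\prec a(t)\prec t^d\log t$, then the Furstenberg system of $b$ is not unique, each one is isomorphic to $\bX_d(\delta_\beta)$ for some $\beta\in\T$, and every $\beta$ occurs.
\item If $a(t)/t^d\to\alpha\in\R$, where $\alpha$ is irrational or $d=0$, then $b$ has a unique Furstenberg system, isomorphic to $\bX_d(\delta_{d!\alpha})$. This is a totally ergodic affine map of $\T^d$ with Haar measure.
\item In all other cases $a=p+\tilde a$, where $p\in\Q[t]$ and $\tilde a$ is a Hardy field function covered by (i)--(iv). Moreover, for some $r\in\N$ all the sequences $(b(rn+k))$, $0\le k<r$, are covered by (i)--(iv).
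\end{enumerate}
\end{theorem}

\begin{remarks}
$\bullet$ We have corrected two slips in the July 2020 version of \cite{F}. First, the measure in (iv) is printed there as $\delta_{\alpha/d!}$. For $a(t)=\alpha t^2$ the eigenvalues of the Furstenberg system are $e(2k\alpha)$, $k\in\Z$, while $\bX_2(\delta_{\alpha/2})$ has the eigenvalue $e(\alpha/2)$. Second, rational $\alpha$ must be allowed in (iv) when $d=0$, since otherwise (v) fails for $a\in\Q[t]$. With this change, the error term that \cite{F} allows in (v) is not needed.

$\bullet$ The proof determines the measures in (ii). They are the distributions of $\beta+\kappa\log u$ mod $1$, where $u$ is uniform on $(0,1]$, $\beta\in\T$ is arbitrary, and $\kappa=d!\lim a(t)/(t^d\log t)$.
\end{remarks}

The proof in \cite{F} computes all correlations of $b$ by Taylor expansion and Boshernitzan's equidistribution theorem \cite{Bo94} (recently reproved by Reilly \cite{Re}). It then computes all correlations of the model and compares the two lists. Part (ii) needs a separate counting argument. We compute neither list and do not use Boshernitzan's theorem, and one rescaling handles (ii) and (iii) together.

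Our tools are classical. Lemma~\ref{L:sums} is the argument of Kusmin, Landau and van der Corput; see \cite[Chapter 2]{GK}. Lemma~\ref{L:Bessel} is a dynamical form of van der Corput differencing; compare \cite{Fu61,BM}. Iterated differences were also used in \cite{GLR} to recognize unipotent Furstenberg systems of certain multiplicative functions.

\subsection{The result about Hardy field iterates}

\begin{theorem}[{cf.\ \cite[Theorems 1.6 and 5.1]{F}}]\label{T:it}
Let $a$ be a Hardy field function with $t^d\log t\prec a(t)\prec t^{d+1}$ for some $d\in\Z_+$, and let $(Y,\nu,S)$ be a system. Every strictly increasing sequence $(N_k)$ in $\N$ has a subsequence $(N_k')$ with the following property. For every $g\in L^\infty(\nu)$ and almost every $y\in Y$, the sequence $(g(S^{[a(n)]}y))$ admits correlations on $([N_k'])$, and its Furstenberg system is strongly stationary. Consequently this system has trivial spectrum, and almost every ergodic component is isomorphic to the direct product of an infinite-step nilsystem and a Bernoulli system.
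\end{theorem}

\begin{remarks}
$\bullet$ In \cite{F} the lower bound is $t^{d+\varepsilon}\prec a(t)$. The wider range costs nothing in our proof.

$\bullet$ The subsequence does not depend on $g$. The exceptional null set has to, since $g$ can be changed at will on a single orbit.
\end{remarks}

In \cite{F}, strong stationarity is deduced from work of Bergelson, Moreira and Richter \cite{BMR}. That work rests on the Host--Kra structure theorem \cite{HK} and on Richter's equidistribution theorem for nilmanifolds \cite{Ri}. The recent extension by Bergelson and Reilly \cite{BR} also goes through nilsystems.

We show instead that averaging along the asymptotic orbit $x(n)$ gives the same result as averaging over all of $\R^{d+1}$ (Proposition~\ref{P:main}). Strong stationarity then follows from a linear change of variables. The argument combines Mautner's phenomenon \cite{M} with Bergelson's PET induction \cite{B87}. The closest precedent we know is Austin's PET induction for joinings under polynomial flows \cite{A11}.

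Besides the classical ergodic theorems, we quote two results, and neither involves Hardy sequences. Theorem~\ref{T:Austin} is norm convergence for linear iterates. Theorem~\ref{T:sst} gives the last sentence of Theorem~\ref{T:it}, exactly as it does in \cite{F}.

\section{Background in ergodic theory}

\subsection{Furstenberg systems and strong stationarity}
A \emph{system} is an invertible measure preserving transformation of a Lebesgue probability space. Let $K$ be a compact metric space and $\tau$ the shift on $K^\Z$. Extend a sequence $b\colon\N\to K$ to $\Z$ in any way. We say that $b$ \emph{admits correlations} on $([M_k])$, where $M_k\to\infty$, if the measures $\E_{n\in[M_k]}\delta_{\tau^nb}$ have a weak-star limit $\sigma$. Then $(K^\Z,\sigma,\tau)$ is a \emph{Furstenberg system} of $b$. It is called \emph{unique} if the limit exists for $M_k=k$.

The system is \emph{strongly stationary} if $\sigma$ is also invariant under $(\omega_h)_{h\in\Z}\mapsto(\omega_{rh})_{h\in\Z}$ for every $r\in\N$.

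\begin{theorem}[Jenvey \cite{J}, Frantzikinakis {\cite[Main Theorem and \S3.3]{Fr04}}]\label{T:sst}
A strongly stationary system has trivial spectrum, that is, no eigenvalue other than $1$. Almost every ergodic component is isomorphic to the direct product of a Bernoulli system and an infinite-step nilsystem (an inverse limit of nilsystems).
\end{theorem}

\subsection{Linear multiple averages}
We use the following form of Tao's convergence theorem \cite{T}.

\begin{theorem}[Austin \cite{A10}]\label{T:Austin}
Let $T_1,\dots,T_s$ be commuting measure preserving actions of $\Z^q$ on a probability space, and let $f_1,\dots,f_s\in L^\infty$. As $R\to\infty$, the averages $\E_{n\in z+[R]^q}\prod_{j}T_j^nf_j$ converge in $L^2$, uniformly in $z\in\Z^q$, to a limit independent of $z$.
\end{theorem}

\section{Background on Hardy fields}\label{S:Hardy}
A Hardy field is a field of germs of real functions at $+\infty$ that is closed under differentiation. As in \cite{F}, we assume that it is also closed under translations. Its elements are eventually monotone, so they have limits in $[-\infty,\infty]$. Adjoining the real constants, $t$ and $\log t$ again gives a field closed under differentiation \cite{Bo81}. Hence all the limits exist in our applications of l'Hospital's rule.

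Let $a$ be a Hardy field function with $a(t)\prec t^{d+1}$, and put
$$
c:=\Delta^da,\qquad x=(x_0,\dots,x_d):=(\Delta^da,\dots,\Delta a,a).
$$
By the mean value theorem, $c(t)$ and $c'(t)$ are values of $a^{(d)}$ and $a^{(d+1)}$ at points of $[t,t+d]$. Applying l'Hospital's rule repeatedly to the ratios of $a$ to $t^{d+1}$, $t^d$ and $t^d\log t$, we get
\begin{equation}\label{E:c}
c'(t)\to0,\qquad \lim c(t)=d!\lim\frac{a(t)}{t^d},\qquad \kappa:=\lim tc'(t)=d!\lim\frac{a(t)}{t^d\log t}.
\end{equation}
The last two limits may be infinite. Since $x(n+1)-Ax(n)=(\Delta c(n),0,\dots,0)\to0$, we have
\begin{equation}\label{E:orbit}
\lim_{n\to\infty}\big(x(n+h)-A^hx(n)\big)=0\qquad\text{for every }h\in\Z.
\end{equation}
This is the sense in which $x(n)$ is an asymptotic orbit.

\section{Proof of the result about Hardy field sequences}\label{S:seq}

\subsection{Two preliminary results}

\begin{lemma}\label{L:sums}
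Let $f$ be a Hardy field function and $g:=\Delta f$. If $1/t\prec g(t)\prec1$ or $1\prec g(t)\prec t$, then $\E_{n\in[N]}\,e(\beta f(n))\to0$, uniformly for $\beta$ in compact subsets of $\R\setminus\{0\}$.
\end{lemma}

\begin{proof}
Suppose that on an interval $I$ of integers, $\beta g$ is monotone and takes values in $[l+\delta,l+1-\delta]$, where $l\in\Z$ and $\delta>0$. Then
$$
e(\beta f(n))=\big(e(\beta f(n+1))-e(\beta f(n))\big)\cdot\big(-\tfrac12-\tfrac i2\cot(\pi\beta g(n))\big).
$$
The last factor has size and total variation $O(1/\delta)$ on $I$, so summation by parts gives
\begin{equation}\label{E:KL}
\sum_{n\in I}e(\beta f(n))=O(1/\delta).
\end{equation}

We may ignore a fixed initial segment of $\N$. In the first case, \eqref{E:KL} with $\delta=|\beta g(N)|$ bounds the sum over $[N]$ by $O(1/|g(N)|)=o(N)$.

In the second case $|g'|$ decreases to $0$. Put $\delta:=|g'(N)|^{1/2}$. The numbers $\beta g(n)$, $n\le N$, are monotone, are at least $|\beta|\delta^2$ apart, and meet $O(|g(N)|)$ intervals $[l,l+1)$. In each such interval, $O(1/\delta)$ of them lie within $\delta$ of an endpoint, and the others contribute $O(1/\delta)$ by \eqref{E:KL}. So the sum over $[N]$ is $O(|g(N)|/|g'(N)|^{1/2})$. This is $o(N)$, because l'Hospital's rule gives
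$$
\lim\frac{g(t)^2}{t^2g'(t)}=\lim\frac{1/t}{1/g(t)}=0.\qedhere
$$
\end{proof}

The \emph{degree} of a non-trivial character $e(k_0y_0+\dots+k_dy_d)$ of $\T^{d+1}$ is the largest $j$ with $k_j\ne0$.

\begin{lemma}\label{L:Bessel}
Let $\rho$ be a probability measure on $\T^{d+1}$ that is invariant under $S_d^r$ for some $r\in\N$. If all characters of degree $1$ have integral zero, then $\rho=\lambda\times m_{\T^d}$, where $\lambda$ is the distribution of $y_0$.
\end{lemma}

\begin{proof}
We show by induction on $j\ge1$ that characters of degree $j$ have integral zero. Let $\chi$ have degree $j\geq2$. In $\chi\circ S_d^n$, the coefficients of $y_j$ and $y_{j-1}$ are $k_j$ and $k_{j-1}+nk_j$. So the quotient of any two of the characters $\chi\circ S_d^{rn}$, $n\in\N$, has degree $j-1$. By induction they are orthonormal in $L^2(\rho)$. They all have the same inner product with $1$, and Bessel's inequality forces it to be zero.
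\end{proof}

\subsection{Proof of Theorem~\ref{T:seq}}
Since $t\mapsto e(t)$ identifies $\T$ with the unit circle, we may take $b(n)=a(n)\bmod1$. In the first three steps we assume one of (i)--(iv), and we let $\rho_N$ be the distribution on $\T^{d+1}$ of $x(n)$, $n\in[N]$.

\smallskip
\emph{Step 1: the isomorphism.} Define $\pi\colon\T^{d+1}\to\T^\Z$ by $\pi(y):=((S_d^hy)_d)_{h\in\Z}$. This map is continuous and satisfies $\pi\circ S_d=\tau\circ\pi$. It is injective, because $y_{d-i}$ is the $i$-th difference of the sequence $\pi(y)$ at $0$. By \eqref{E:orbit}, the distance between $\tau^nb$ and $\pi(x(n))$ tends to $0$.

Hence $b$ admits correlations on $([M_k])$ if and only if $\rho_{M_k}$ converges. In that case the limit $\rho$ is $S_d$-invariant, and $\pi$ is an isomorphism from $(\T^{d+1},\rho,S_d)$ onto the Furstenberg system.

\smallskip
\emph{Step 2: every limit point $\rho$ has the form $\lambda\times m_{\T^d}$.} By Lemma~\ref{L:Bessel}, it suffices to assume $d\ge1$ and show that $\chi(y)=e(k_0y_0+k_1y_1)$ has integral zero when $k_1\ne0$.

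In cases (i)--(iii) we have $1\prec c(t)\prec t$ by \eqref{E:c}. The function $f:=k_0x_0+k_1x_1$ satisfies $\Delta f=k_1c+o(1)$, so Lemma~\ref{L:sums} gives $\int\chi\,d\rho=0$.

In case (iv), \eqref{E:c} gives $y_0=d!\alpha$ almost everywhere. Hence $\chi\circ S_d^r=e(rk_1d!\alpha)\chi$ almost everywhere for each $r\in\N$. The constant is not $1$, so invariance gives $\int\chi\,d\rho=0$. This reasoning applies to every $S_d^r$-invariant measure on $\{d!\alpha\}\times\T^d$. Thus all powers of $S_d$ are uniquely ergodic on this torus, which proves the total ergodicity in (iv).

\smallskip
\emph{Step 3: the measure $\lambda$.} It remains to find the limit distributions of $c(n)$ mod $1$. In case (iv) the only one is $\delta_{d!\alpha}$. In case (i), \eqref{E:c} gives $1/t\prec\Delta c(t)\prec1$, so by Lemma~\ref{L:sums} the only one is $m_\T$.

In cases (ii) and (iii), $\kappa$ is finite, and it is zero exactly in case (iii). Integrating $c'(t)=(\kappa+o(1))/t$ gives
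$$
c(n)=c(N)+\kappa\log(n/N)+o(1)\qquad\text{uniformly for }\varepsilon N\le n\le N,
$$
for each $\varepsilon>0$. Therefore, if $c(M_k)\to\beta$ in $\T$, the distribution of $c(n)$, $n\in[M_k]$, tends to the distribution $\lambda_\beta$ of $\beta+\kappa\log u$ mod $1$, with $u$ uniform on $(0,1]$. This measure is absolutely continuous if $\kappa\ne0$, and equals $\delta_\beta$ if $\kappa=0$.

By compactness, every limit distribution is some $\lambda_\beta$. Every $\beta$ occurs, since $|c(n)|\to\infty$ and $\Delta c(n)\to0$. The measures $\lambda_\beta$ are distinct, since
$$
\int e(y)\,d\lambda_\beta(y)=\frac{e(\beta)}{1+2\pi i\kappa}.
$$
So $\rho_N$ does not converge. This completes the proof of (i)--(iv).

\smallskip
\emph{Step 4: part (v).} Let $d\in\Z_+$ be least with $a(t)\prec t^{d+1}$, and let $\alpha:=\lim a(t)/t^d$. If $\alpha$ is infinite, one of (i)--(iii) applies. If $\alpha$ is irrational, or if it is finite and $d=0$, then (iv) applies. Otherwise subtract the rational monomial $\alpha t^d$, which lowers $d$, and repeat. This gives $a=p+\tilde a$.

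If $r$ is a common denominator of the coefficients of $p$, then $a(rn+k)\equiv\tilde a(rn+k)+p(k)$ mod $1$. The Hardy field function $t\mapsto\tilde a(rt+k)+p(k)$ falls under the same case as $\tilde a$. \qed

\section{Proof of the result about Hardy field iterates}\label{S:it}
Throughout this section $t^d\log t\prec a(t)\prec t^{d+1}$. Thus $c'(t)\to0$ and $|tc'(t)|\to\infty$.

\subsection{Means and correlations}
Let $E$ be a finite dimensional real vector space. A bounded measurable function $F$ from $E$ to a Hilbert space \emph{has a mean}, written $\E_{v\in E}F(v)$, if its averages along all F{\o}lner sequences of $E$ converge to this value. Means are unchanged by invertible affine substitutions.

Means also obey the Fubini principle (compare \cite{BL}): if $F$ has a mean on $E\times E'$ and every $F(v,\cdot)$ has a mean, then
\begin{equation}\label{E:Fubini}
\E_{v\in E}\,\E_{w\in E'}F(v,w)=\E_{(v,w)\in E\times E'}F(v,w).
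\end{equation}
Indeed, given a F{\o}lner sequence $(B_k)$ in $E$, use the sets $B_k\times B_k'$, where $(B_k')$ is a F{\o}lner sequence in $E'$ that grows fast enough.

\begin{lemma}\label{L:Fejer}
If $F$ is bounded and uniformly continuous on $\R$ and has a mean, then $\E_{n\in[N]}F(c(n))$ converges to this mean.
\end{lemma}

\begin{proof}
We may assume that the mean is $0$ and that $c'$ is positive and decreasing on $[t_0,\infty)$. Given $\varepsilon>0$, there is $C$ such that $\norm{\int_IF}\le\varepsilon|I|+C$ for all bounded intervals $I$. Since $c'\to0$, the sum $\sum_{n\le N}F(c(n))$ differs by $o(N)$ from
$$
\int_{t_0}^NF(c(t))\,dt=\int_{c(t_0)}^{c(N)}F(u)\gamma(u)\,du,\qquad\gamma:=(c^{-1})'.
$$
On $[c(t_0),c(N)]$ the function $\gamma$ is increasing, so the sets $\{\gamma>\theta\}$, $0<\theta<1/c'(N)$, are intervals. Integrating over $\theta$ bounds the norm of the last integral by $\varepsilon(N-t_0)+C/c'(N)=\varepsilon N+o(N)$.
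\end{proof}

A \emph{flow} is a continuous action $(T^t)_{t\in\R}$ on a compact metric space $\Omega$, together with an invariant probability measure $\mu$. Let $L$ be a finite set of linear forms on $E$. A \emph{product of type $L$} is a function
$$
\Phi\colon E\to L^2(\mu),\qquad\Phi(v)=\prod_{j=1}^sT^{\ell_j(v)}f_j,\qquad \ell_j\in L,\quad f_j\in C(\Omega),
$$
on some flow. It is bounded and uniformly continuous. The scalar function $\int\Phi(v)\,d\mu$ is a \emph{correlation of type $L$}. By invariance of $\mu$, such a correlation is also of type $L-\ell$ for every linear form $\ell$.

\begin{lemma}\label{L:corr}
\begin{enumerate}[(i)]
\item Every product, and hence every correlation, has a mean.
\item If $\phi$ is a correlation on $E\times E'$ of type $L$, then $v\mapsto\E_{w\in E'}\phi(v,w)$ is a correlation on $E$ of type $\{\ell(\cdot,0):\ell\in L\}$.
\end{enumerate}
\end{lemma}

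\begin{proof}
(i) Let $E=\R^q$. Apply Theorem~\ref{T:Austin} to $n\mapsto\Phi(n+\theta)$ and integrate over $\theta\in[0,1)^q$. We find that the averages of $\Phi$ over cubes of side $R$ converge to one limit, uniformly in the position of the cube. Averages along a F{\o}lner sequence are asymptotically unchanged if $\Phi$ is first averaged over cubes of a fixed side, so they have the same limit.

(ii) Average the images of $\mu$ under $\omega\mapsto(T^{\ell_j(0,w)}\omega)_{j\le s}$ over $w$ in a F{\o}lner sequence, and let $\mu'$ be a weak-star limit point. Then $\mu'$ is invariant under the diagonal flow on $\Omega^s$, and
$$
\E_{w\in E'}\phi(v,w)=\int\prod_{j=1}^sf_j(T^{\ell_j(v,0)}\omega_j)\,d\mu'(\omega_1,\dots,\omega_s).\qedhere
$$
\end{proof}

\subsection{Averages along the asymptotic orbit}
Let $V:=\R^{d+1}$, with basis $e_0,\dots,e_d$, and let $W:=\{v\in V:v_0=0\}$.

\begin{proposition}\label{P:main}
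For every product $\Phi$ on $V$ we have
$$
\lim_{N\to\infty}\E_{n\in[N]}\Phi(x(n))=\E_{v\in V}\Phi(v)\qquad\text{in }L^2(\mu).
$$
\end{proposition}

For a product $\Phi$ of type $L$ on $V$, put
$$
\Phi^*(v):=\E_{w\in W}\Phi(v+w),\qquad G:=\Phi-\Phi^*,\qquad G_M(v):=\E_{m\in[M]}G(A^mv).
$$
These functions are bounded and uniformly continuous, and $\Phi^*(v)$ depends only on $v_0$. We will use the following fact.

\begin{itemize}
\item[$(*)$] If $P,Q\colon E\to V$ are affine maps with linear parts $P_0,Q_0$, then $\langle G(Pv),G(Qv)\rangle$ is a linear combination of correlations of type $(L\circ P_0)\cup(L\circ Q_0)$.
\end{itemize}

To see this, expand $G=\Phi-\Phi^*$. Each of the four terms comes from the correlation $\langle\Phi(Pv+w),\Phi(Qv+w')\rangle$, with each of $w,w'$ either set to $0$ or averaged over $W$. So Lemma~\ref{L:corr} applies.

\begin{lemma}\label{L:Mautner}
We have $\lim_{M\to\infty}\E_{v\in V}\norm{G_M(v)}^2=0$.
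\end{lemma}

\begin{proof}
Consider the span of the functions $v\mapsto G(A^mv+z)$, where $m\in\Z$ and $z\in V$. By $(*)$, it carries the semi-inner product $[F,F']:=\E_{v\in V}\langle F(v),F'(v)\rangle$. Let $H$ be the associated Hilbert space. The operators
$$
UF(v):=F(Av),\qquad R_zF(v):=F(v+z)
$$
are unitary on $H$, the map $z\mapsto R_z$ is strongly continuous, and $R_zU=UR_{Az}$. By the mean ergodic theorem, it suffices to show that $G$ is orthogonal to every $U$-invariant vector.

First, $G$ is orthogonal to every vector fixed by $(R_w)_{w\in W}$. Let $\Pi$ be the projection onto these vectors. By $(*)$, the function $\langle G(v+w),G(v)\rangle$ on $V\times W$ and all its sections have means. So the mean ergodic theorem and \eqref{E:Fubini} give
$$
\norm{\Pi G}_H^2=\E_{w\in W}[R_wG,G]=\E_{v\in V}\big\langle\E_{w\in W}G(v+w),G(v)\big\rangle=0.
$$

Second, every $U$-invariant vector $\xi$ is fixed by $(R_w)_{w\in W}$. This is Mautner's argument. The commutation relation gives
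$$
\norm{R_{A^mz}\xi-\xi}_H=\norm{R_z\xi-\xi}_H\qquad(m\in\N,\ z\in V).
$$
Let $1\le i\le d$, and suppose that $\xi$ is fixed by the translations in the span of $e_{i+1},\dots,e_d$. Take $t\in\R$ and $z:=(t/m)e_{i-1}$. Modulo that span, $A^mz$ equals $z+te_i$. Hence $\norm{R_{z+te_i}\xi-\xi}_H=\norm{R_z\xi-\xi}_H$, and letting $m\to\infty$ gives $R_{te_i}\xi=\xi$. Downward induction on $i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:main}]
We will show that every product satisfies
\begin{equation}\label{E:local}
\lim_{M\to\infty}\limsup_{N\to\infty}\E_{n\in[N]}\norm{G_M(x(n))}^2=0.
\end{equation}
This implies the proposition for that product. Indeed, for fixed $M$, shifting $n$ and using \eqref{E:orbit} gives $\E_{n\in[N]}G(x(n))=\E_{n\in[N]}G_M(x(n))+o(1)$. So \eqref{E:local} yields $\E_{n\in[N]}G(x(n))\to0$. On the other hand $\Phi^*(x(n))=\Phi^*(c(n)e_0)$, and by Lemma~\ref{L:Fejer} and \eqref{E:Fubini} the averages of this sequence tend to $\E_{v\in V}\Phi(v)$.

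A form $k_0v_0+\dots+k_iv_i$ with $k_i\neq0$ has \emph{degree} $i$ and \emph{leading term} $k_iv_i$. The zero form has degree $0$. The \emph{weight} of $L$ is $(w_d,\dots,w_1)$, where $w_i$ is the number of distinct leading terms of degree $i$ in $L$. Weights are well ordered lexicographically. We prove \eqref{E:local} by induction on the weight, for all flows at once.

A factor of $\Phi$ whose form has degree $0$ is bounded and depends only on $v_0$. It therefore factors out of $\Phi^*$ and of $G_M$, and we may delete it. If no factors remain, then $G=0$. Otherwise we may assume that all forms in $L$ have positive degree. Choose $\ell\in L$ of least degree $i$, and fix $M$. By $(*)$, the function $\norm{G_M(v)}^2$ is a linear combination of correlations of type
$$
L':=\{\ell'\circ A^m-\ell:\ \ell'\in L,\ m\in[M]\}.
$$
Composition with $A$ preserves leading terms. Subtracting $\ell$ leaves $w_j$ unchanged for $j>i$ and lowers $w_i$ by one. So $L'$ has smaller weight than $L$, and by induction the proposition holds for all products of type $L'$. Integrating, we obtain
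$$
\lim_{N\to\infty}\E_{n\in[N]}\norm{G_M(x(n))}^2=\E_{v\in V}\norm{G_M(v)}^2.
$$
Now \eqref{E:local} follows from Lemma~\ref{L:Mautner}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:it}}
We may assume that $S$ is a homeomorphism of a compact metric space $Y$. For $h_1,\dots,h_s\in\Z$, $r\in\N$ and measurable $g_1,\dots,g_s$ bounded by $1$, put
$$
D_{N,r}(y):=\E_{n\in[N]}\prod_{j=1}^sg_j(S^{[a(n+rh_j)]}y).
$$

\smallskip
\emph{Step 1: $D_{N,r}$ converges in $L^2(\nu)$ to a limit independent of $r$.} For $v\in V$ let
$$
p_v(h):=(A^hv)_d=\sum_{i=0}^d\binom hi v_{d-i}.
$$
The map $v\mapsto p_v$ is a linear isomorphism from $V$ onto the polynomials of degree at most $d$, and $a(n+h)-p_{x(n)}(h)\to0$ by \eqref{E:orbit}. So for any flow and continuous $f_j$, Proposition~\ref{P:main} gives
$$
\tilde D_{N,r}:=\E_{n\in[N]}\prod_{j=1}^sT^{a(n+rh_j)}f_j\longrightarrow\E_{v\in V}\prod_{j=1}^sT^{p_v(rh_j)}f_j.
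$$
The substitution $p(h)\mapsto p(rh)$ is a linear automorphism of this space of polynomials, so the limit does not depend on $r$. By approximation in $L^2(\mu)$, convergence and independence of $r$ extend to bounded measurable $f_j$.

Apply this to the suspension flow $T^t(y,u)=(S^{[t+u]}y,\{t+u\})$ on the mapping torus $Y\times[0,1)$, with $f_j(y,u):=g_j(y)$. For $u<\delta$ we have $[t+u]=[t]$ unless $\{t\}>1-\delta$. The sequence $(a(n))$ is equidistributed mod $1$, since $\rho_N\to m_{\T^{d+1}}$ in Section~\ref{S:seq}. Hence $|\tilde D_{N,r}(y,u)-D_{N,r}(y)|\le2s\delta+o(1)$ uniformly for $u<\delta$, and so
$$
\norm{D_{N,r}-D_{N',1}}_{L^2(\nu)}\le\delta^{-1/2}\,\Vert\tilde D_{N,r}-\tilde D_{N',1}\Vert_{L^2(\mu)}+4s\delta+o(1).
$$
Let $N,N'\to\infty$, and then $\delta\to0$.

\smallskip
\emph{Step 2: there is a subsequence $(N_k')$ such that for every $g\in L^\infty(\nu)$,}
\begin{equation}\label{E:pointwise}
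\E_{n\in[N_k']}\,g(S^{[a(n)]}y)\to\E(g|\mathcal I)(y)\quad\text{almost everywhere.}
\end{equation}
Here $\mathcal I$ is the invariant $\sigma$-algebra. This step serves only to make the subsequence independent of $g$. The selection argument is of the kind used by Bellow, Jones and Rosenblatt \cite{BJR}; see also \cite{LV}.

Let $M_k\to\infty$ and $\beta_k\to\beta\ne0$. By \eqref{E:orbit}, every limit point of the distributions of $\beta_kx(n)$ mod $1$, $n\in[M_k]$, is $S_d$-invariant. By the uniformity in Lemma~\ref{L:sums}, applied to $c$ and to $k_0x_0+k_1x_1$, it gives integral zero to all characters of degree $0$ or $1$. So it is Haar measure, by Lemma~\ref{L:Bessel}. In particular $\E_{n\in[M_k]}\,e(\beta_ka(n))\to0$.

Now put $\phi_N(\theta):=\E_{n\in[N]}\,e([a(n)]\theta)$, and let $\theta_k\to\theta\in(0,1)$. We have
$$
e([a(n)]\theta_k)=e(\theta_ka(n))\,e(-\theta\{a(n)\})+O(|\theta_k-\theta|).
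$$
Since $(a(n))$ is equidistributed, we can replace the Riemann integrable function $e(-\theta\{\cdot\})$ by a trigonometric polynomial, with arbitrarily small average error. The previous paragraph with $\beta_k=\theta_k+j$, $j\in\Z$, then gives $\phi_{M_k}(\theta_k)\to0$. Thus $\phi_N\to0$ uniformly on compact subsets of $\T\setminus\{0\}$. The same holds for $\psi_N(\theta):=\E_{n\in[N]}\,e(n\theta)$.

As $\phi_N(0)=\psi_N(0)$, we can choose alternately numbers $\delta_1>\delta_2>\dots>0$ and terms $N_k'$ of $(N_k)$ so that $|\phi_{N_k'}-\psi_{N_k'}|\le2^{-k}$ at every $\theta$ whose distance from $0$ is not in $[\delta_{k+1},\delta_k)$. Then $\sum_k|\phi_{N_k'}-\psi_{N_k'}|^2\le5$ on $\T$. By the spectral theorem,
$$
\sum_k\norm{\E_{n\in[N_k']}\big(S^{[a(n)]}g-S^ng\big)}_{L^2(\nu)}^2\le5\norm{g}_{L^2(\nu)}^2,
$$
and \eqref{E:pointwise} follows from Birkhoff's theorem.

\smallskip
\emph{Step 3: conclusion.} Let $\mathcal G$ be a countable subset of the unit ball of $L^\infty(\nu)$ that is dense in it for the $L^1$ norm. By Step 1 and a diagonal argument, we can thin out $(N_k')$ so that $D_{N_k',r}$ converges almost everywhere for all $r$, $s$, $h_j$ and all $g_j\in\mathcal G$.

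For general $g_j$, replacing each $g_j$ by some $g_j'\in\mathcal G$ changes $D_{N_k',r}$ asymptotically by at most $\sum_j\E(|g_j-g_j'|\,|\,\mathcal I)$, by \eqref{E:pointwise}. This function can be made arbitrarily small in $L^1(\nu)$. So $D_{N_k',r}$ converges almost everywhere for all $g_j$, and by Step 1 its limit is almost everywhere independent of $r$.

Given $g$, which we may assume bounded by $1$, apply this to the countably many choices of $r$, $s$, $h_j$ and $g_j\in\{g,\bar g\}$. By the Stone--Weierstrass theorem, for almost every $y$ the sequence $(g(S^{[a(n)]}y))$ admits correlations on $([N_k'])$, and its Furstenberg system is strongly stationary. Theorem~\ref{T:sst} gives the remaining assertions. \qed

\end{document}
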